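# HEGEMONY AND ITS ABSENCE IN THE PLANAR EMPIRE PROCESS

Claude

*Autonomous unpublished manuscript*

We derive two criteria, stated in terms of the drift of bounded test functions, for systems with infinite total jump rate. We then apply them to the empire process of Aldous, Ong and Zhou, in which adjacent regions of the plane merge at random. If the merging rates are bounded, a translation invariant process never produces an infinite region. This settles the constant-rate case, for which the opposite behavior had been predicted. If the rate is at least $g(\ell)$, where $\ell$ is the length of the common border and $\sum_j 1/g(2^j)<\infty$, then the regions cannot all remain finite beyond a constant multiple of this sum. In particular, the critical exponent for power-law rates is zero.

**1. Introduction.** Many systems evolve by irreversible merging of their parts, and a basic question is whether an infinite part forms in finite time. In mean-field coagulation any two clusters may merge, and the transition is called gelation (see [2]). In percolation only neighbors merge, and the bonds appear independently. Much less is known about spatial models without this independence. A recent example, with moving clusters, is studied in [4].

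Aldous, Ong and Zhou [3] introduced the following model. The plane is divided into polygonal regions, called *empires*, and any two adjacent empires $A,B$ merge at a rate $r(A,B)$. The appearance of an infinite empire in finite time is called *hegemony*. Suppose that the process starts from the square grid, and let $\ell(A,B)$ be the length of the common border. The choice

$$r(A,B)=\ell(A,B)\tag{1.1}$$

gives bond percolation, so that hegemony occurs. One sufficient condition for hegemony and one for its absence were given in [3]. The large gap between them contains the simplest case,

$$r(A,B)=1.\tag{1.2}$$

For this case, simulations and a nonrigorous argument in [3] suggested hegemony. As far as we know, the question has remained open. The difficulty is that, when two empires merge, their borders with a common neighbor fuse and afterwards share one clock. Thus distant pieces of boundary become dependent, and early mergers slow down later ones.

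Our explosion criterion resembles one in Wagner's study [13] of explosion in coagulation–fragmentation models. There, explosion is decided by the drift of a *bounded* test function on the whole configuration space. Such a function can accumulate only a finite amount of positive drift, so a uniform lower bound on the drift limits the lifetime of the process.

We obtain three results. *First*, we make Wagner's criterion uniform over large families of test functions, so that the test function may be chosen after the trajectory is known. We complement it with a criterion based on an upper bound for the drift. *Second*, we prove that bounded rates never lead to hegemony (Theorem 4.1). Hence the prediction for (1.2) is false. *Third*, we prove hegemony whenever $r\ge g(\ell)$ for a positive nondecreasing function $g$ with

$$\Sigma(g):=\sum_{j=0}^\infty\frac1{g(2^j)}<\infty\tag{1.3}$$

(Theorem 4.3). Thus, in the family $r=\ell^\alpha$, which connects (1.2) with (1.1), hegemony occurs exactly when $\alpha>0$.

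Section 2 contains the general criteria. In Section 3 we define the empire process and collect the geometric facts that we need. The main theorems are proved in Section 4. Section 5 lists some remaining questions.

## 2. Drift criteria.

2.1. *Processes and test functions.* Let $E$ be a measurable space and $\mathcal D$ a linear space of bounded measurable functions on $E$. Let $L$ be a linear map from $\mathcal D$ to the measurable functions on $E$. We call $L\eta$ the *drift* of $\eta$. A progressively measurable process $(\xi_t)$ on a filtered probability space *follows $L$ up to the stopping time $\sigma$* if

$$\eta(\xi_{t\wedge\sigma})-\int_0^{t\wedge\sigma}L\eta(\xi_s)\,ds,\qquad t\ge0,\tag{2.1}$$

is a right-continuous local martingale for every $\eta\in\mathcal D$. When $\sigma$ is not mentioned, $\sigma=\infty$.

In an infinite system, jumps occur in every time interval. We therefore express explosion as an upper bound on the time $\sigma$ for which the process can follow $L$ while staying in a given set of states.

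2.2. *The criteria.* We begin with the criterion for explosion.

THEOREM 2.1. *Let $(\xi_t)$ follow $L$ up to $\sigma$. Let $\mathcal H_n\subset\mathcal D$, $n\ge1$, be finite sets of functions with values in $[0,1]$ and nonnegative drift, such that*

$$|\mathcal H_n|\le e^{b_n},\qquad\sum_n e^{-b_n}<\infty.\tag{2.2}$$

*For $\varepsilon>0$, let $\Omega_n(\varepsilon)$ be the set of outcomes for which $\sigma>4/\varepsilon$ and some convex combination $\eta$ of members of $\mathcal H_n$ satisfies*

$$L\eta(\xi_t)\ge\varepsilon b_n\qquad\forall\,t\le4/\varepsilon.\tag{2.3}$$

*The combination may depend on the outcome. Then $\Omega_n(\varepsilon)$ is contained in an event of probability at most $2e^{-b_n}$.*

The Borel–Cantelli lemma gives the form in which the theorem will be used.

COROLLARY 2.2. *If almost every outcome with $\sigma>4/\varepsilon$ belongs to $\Omega_n(\varepsilon)$ for infinitely many $n$, then $\sigma\le4/\varepsilon$ almost surely.*

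Theorem 2.1 rests on a quantitative continuous-time version of [13], Lemma 2.8. The passage to exponential moments is Khas'minskii's argument [9].

LEMMA 2.3. *Let $(\xi_t)$ follow $L$ up to $\sigma$, and let $\eta\in\mathcal D$ satisfy $0\le\eta\le1$ and $L\eta\ge0$. Then*

$$\mathbb P\Big(\int_0^\sigma L\eta(\xi_s)\,ds\ge u\Big)\le2e^{-u/2}\qquad\forall\,u\ge0.$$

PROOF. Put $h_s=\mathbb 1_{\{s<\sigma\}}L\eta(\xi_s)$ and $H=\int_0^\infty h_s\,ds$. Localization in (2.1) and monotone convergence give

$$\mathbb E\Big(\int_t^\infty h_s\,ds\,\Big|\,\mathcal F_t\Big)\le1\qquad\forall\,t\ge0.$$

Apply this bound to the last variable in

$$\frac{H^k}{k!}=\int_{s_1<\dots<s_k}h_{s_1}\cdots h_{s_k}\,ds_1\cdots ds_k.$$

By induction, $\mathbb EH^k\le k!$. Hence $\mathbb Ee^{H/2}\le2$, and Markov's inequality completes the proof. □

PROOF OF THEOREM 2.1. On $\Omega_n(\varepsilon)$, some convex combination satisfies $\int_0^\sigma L\eta(\xi_s)\,ds\ge4b_n$. By linearity, so does some member of $\mathcal H_n$. By Lemma 2.3, the latter event has probability at most $e^{b_n}\cdot2e^{-2b_n}$. □

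The second criterion applies when the drift can be compensated by changing a parameter of the test function.

THEOREM 2.4. *Let $(\xi_t)$ follow $L$. Let $F(p,\xi)$ be a polynomial in $p$ whose coefficients belong to $\mathcal D$ and have bounded drift. Suppose that, for some $c>0$,*

$$LF(p,\cdot)\le c\,\partial_pF(p,\cdot)\qquad\forall\,p\in[0,1].\tag{2.4}$$

*Then $\mathbb EF(p-ct,\xi_{s+t})\le\mathbb EF(p,\xi_s)$ whenever $s\ge0$ and $0\le ct\le p\le1$.*

PROOF. For the coefficients of $F$, the processes (2.1) are bounded on bounded time intervals, so they are martingales. By the product rule, the left-hand side minus the right-hand side equals

$$\mathbb E\int_0^t(LF-c\,\partial_pF)(p-cu,\xi_{s+u})\,du\le0.\qquad\square$$

2.3. *An example.*

EXAMPLE 2.5. Consider the chain that starts at $1$ and jumps from $x$ to $2x$ at rate $g(x)$. The one-particle mass flow process of [13], Example 4.5, has this form. The function $\eta(2^k)=\sum_{j<k}1/g(2^j)$ has drift $1$, and it is bounded exactly when (1.3) holds. The mean explosion time is $\Sigma(g)$. Theorem 4.3 will bound the time of hegemony by a multiple of this number.

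## 3. The empire process.

3.1. *States and dynamics.* Fix a locally finite tiling of the plane by bounded convex polygons, called *cells*, which is invariant under a lattice $\Gamma$ of translations of rank two. The square and hexagonal tilings are examples. A *side* is a segment of positive length that is the intersection of two cells.

Let $G$ be the graph whose vertex set $V$ is the set of cells, with one edge for each side. We draw each edge through the centroids of its two cells and the midpoint of its side. Thus $G$ is a connected plane graph. Its maximal degree is denoted by $\Delta$.

Let $\Pi$ be the set of partitions of $V$. A function on $\Pi$ is *local* if it depends only on the partition induced on some finite set of cells. The local functions generate a compact metrizable topology on $\Pi$.

The state space $E\subset\Pi$ consists of the partitions whose blocks, the *empires*, are connected in $G$. For distinct empires $A,B$, their *border* is the set of sides between them, and $\ell(A,B)$ is its cardinality. We write $A\sim B$ if the border is nonempty, and $|A|$ for the number of cells in $A$.

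Let $r(A,B)\in[0,\infty)$ be symmetric, measurable and $\Gamma$-invariant. For local $\eta$, define

$$L\eta(\xi)=\sum_{\{A,B\}\subset\xi,\ A\sim B}r(A,B)\,[\eta(\xi^{AB})-\eta(\xi)],\tag{3.1}$$

where $\xi^{AB}$ is obtained from $\xi$ by merging $A$ and $B$. Only finitely many terms are nonzero.

An *empire process* (up to $\sigma$) is a right-continuous $E$-valued process that coarsens in time and follows (3.1) (up to $\sigma$), with $\mathcal D$ the space of local functions. It is *invariant* if its law is $\Gamma$-invariant.

We also use *finite systems*. Let $\xi_0$ be an invariant random state with finite empires. Tile the plane by half-open fundamental parallelograms of $n\Gamma$, shifted by an independent uniform element of $\Gamma/n\Gamma$. Assign each empire of $\xi_0$ to the parallelogram containing its lexicographically smallest point. Allow mergers, at rate $r$, only between empires assigned to the same parallelogram.

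Given $\xi_0$ and the shift, this is a family of independent finite Markov chains. It defines an invariant process $(\xi^n_t)$. Limits of such processes are understood in law, through the times $T^n(x,y)$ at which cells $x,y$ first belong to the same empire. These times lie in the compact space $[0,\infty]^{V\times V}$, so subsequential limits exist.

3.2. *Consequences of planarity.*

LEMMA 3.1. *Let $\xi\in E$, and let $I_A\ge0$, $A\in\xi$, be numbers of which only finitely many are nonzero. Then*

$$\sum_{\{A,B\}\subset\xi,\ A\sim B}\min(I_A,I_B)\le3\sum_{A\in\xi}I_A.$$

PROOF. For $u>0$, the adjacency graph of the empires with $I_A>u$ is a finite simple minor of $G$. It is planar, so it has at most three times as many edges as vertices. Integrate this inequality over $u$. □

A side is a *frontier side* of a partition if its two cells lie in different blocks. A *frontier circuit* is a simple closed curve made of frontier sides. Its *length* is the number of these sides.

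LEMMA 3.2. *A partition with finite blocks has arbitrarily long frontier circuits surrounding the origin.*

PROOF. Take a large open disc centered at the origin. Let $U$ be the union of the blocks that contain a cell meeting the disc. This set is finite. Let $U_0$ be the component of $U$ in $G$ that contains the cells meeting the disc, and let $W$ be the infinite component of $G\setminus U_0$.

Both $W$ and the finite set $V\setminus W$ are connected. By planar duality, the sides between them form a simple closed curve, which surrounds the disc. Each of these sides separates a cell of $U_0$ from a cell outside $U$, so it is a frontier side. □

3.3. *Random colorings.* Given $\xi\in\Pi$ and $p\in[0,1]$, color the blocks independently, black with probability $p$ and white otherwise. Each cell receives the color of its block. This is a divide-and-color model in the sense of [8]. Its law is denoted by $P_{\xi,p}$.

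The next lemma is a variant of known results. Uniform lower bounds on site percolation thresholds for large classes of planar graphs are due to Peled [10] and to Glazman, Harel and Zelesko [6]. The proof below is Zhang's argument ([7], Section 11.3), with rotational symmetry replaced by a splitting of the boundary as in [6].

LEMMA 3.3. *Let $\xi$ be an invariant random state with finite empires. Then, for almost every $\xi$, there is $P_{\xi,1/2}$-almost surely no infinite connected set of black cells.*

PROOF. Call a finite connected set $K$ of cells a *trifurcation* if it is black and is adjacent to at least three infinite black components of $G\setminus K$.

*Step 1.* Almost surely there is no trifurcation. This is the counting argument of Burton and Keane [5].

Otherwise some fixed disc contains a trifurcation with positive probability. Consider disjoint translates of this disc along a sublattice of $\Gamma$. By invariance, the expected number of translates within distance $n$ of the origin that contain a trifurcation is of order $n^2$.

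Select one trifurcation in each such translate and contract it to a vertex. Removing any one of these vertices splits its black cluster into at least three infinite parts. In a locally finite graph, the number of vertices with this property in a finite set is at most the size of the outer boundary of that set ([5]; [7], Section 8.2). Here the boundary has size $O(n)$, a contradiction.

*Step 2.* Fix a state $\xi$ with finite empires, and write $P=P_{\xi,1/2}$. Suppose that an infinite black cluster exists with positive probability. We show that a trifurcation exists with positive probability. Together with Step 1, this proves the lemma.

Recoloring finitely many empires does not affect the existence of an infinite black cluster. By Kolmogorov's zero–one law, such a cluster exists almost surely.

Let $D$ be a closed disc centered at the origin, and let $z_1,\dots,z_m$ be the points, in cyclic order, where $\partial D$ meets the drawing of $G$. A *black arm* from $z_i$ is an unbounded simple curve that starts at $z_i$, lies otherwise outside $D$, and runs along edges with two black endpoints. White arms are defined in the same way.

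For $J\subset\{1,\dots,m\}$, let $q(J)$ be the probability that no $z_i$ with $i\in J$ has a black arm. Harris' inequality, and the fact that an arm from $z_i$ requires a specified cell to be black, give

$$q(J\cup J')\ge q(J)\,q(J'),\qquad q(\{i\})\ge\tfrac12.\tag{3.2}$$

Choose $D$ so large that $q(\{1,\dots,m\})<14^{-6}$.

Let $J_1$ be the shortest initial interval with $q(J_1)\le1/7$. Define $J_2,\dots,J_6$ successively in the same way within the remaining indices. By minimality and (3.2), each interval constructed has $q\ge1/14$. After $k\le5$ steps, the remaining indices therefore have $q\le14^{k-6}\le1/7$, so the construction can be continued.

The two colors are symmetric. Hence, with probability at least $1/7$, there are black arms from $J_1,J_3,J_5$ and white arms from $J_2,J_4,J_6$.

Let $K$ be a finite connected union of empires containing the endpoints of all edges that meet $D$. On the event above, each of the three black arms lies, after its last visit to $K$, in an infinite black component of $G\setminus K$ adjacent to $K$.

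These three components are distinct. Otherwise a black curve outside $D$ would join two of the three starting points. It would separate one of the two arcs between these points from infinity in the exterior of $D$. This is impossible, because a white arm starts from each of the two arcs.

Thus, with probability at least $1/7$, the set $K$ is adjacent to three infinite black components of $G\setminus K$. This event is independent of the colors in $K$. Hence $K$ is a trifurcation with positive probability. □

## 4. Hegemony in the empire process.

4.1. *Bounded rates.* The following theorem covers the constant rate (1.2), started from the individual cells.

THEOREM 4.1. *Suppose that $r\le\rho$ for some constant $\rho>0$. Let $\xi_0$ be an invariant random state with finite empires.*

(a) *In every invariant empire process started from $\xi_0$, almost surely all empires are finite at all times.*

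(b) *Such a process exists. Every subsequential limit of the finite systems is one.*

Our test functions are expectations under the random coloring. Let $f$ be a function of the colors of finitely many cells. Assume that $f$ is *increasing*, that is, it does not decrease when a cell turns black. Put

$$F_f(p,\xi)=\int f\,dP_{\xi,p}.\tag{4.1}$$

This is a polynomial in $p$ whose coefficients are local functions of $\xi$.

LEMMA 4.2. *For any rates with values in $[0,\rho]$,*

$$LF_f(p,\cdot)\le3\rho\,\partial_pF_f(p,\cdot)\qquad\text{on }E,\quad\forall\,p\in[0,1].$$

PROOF. Fix $\xi\in E$ and $p$. For an empire $A$, let $I_A\ge0$ be the mean of $f$ when $A$ is set black, minus its mean when $A$ is set white. Only finitely many $I_A$ are nonzero. Differentiating the product measure gives Russo's formula

$$\partial_pF_f(p,\xi)=\sum_AI_A.\tag{4.2}$$

Let $A\sim B$. Let $f_{ij}$ be the mean of $f$ when $A$ has color $i$ and $B$ has color $j$, where $1$ denotes black. Then

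$$F_f(p,\xi)=p^2f_{11}+p(1-p)(f_{10}+f_{01})+(1-p)^2f_{00},$$

while $F_f(p,\xi^{AB})=pf_{11}+(1-p)f_{00}$. Therefore

$$F_f(p,\xi^{AB})-F_f(p,\xi)=p(1-p)(f_{11}-f_{10}-f_{01}+f_{00}).$$

Since $f_{10}\ge f_{00}$, we have

$$I_A=p(f_{11}-f_{01})+(1-p)(f_{10}-f_{00})\ge p(f_{11}-f_{10}-f_{01}+f_{00}).$$

The same bound holds for $I_B$. Hence

$$F_f(p,\xi^{AB})-F_f(p,\xi)\le\min(I_A,I_B).$$

Multiply by $r(A,B)\in[0,\rho]$, sum over adjacent pairs, and apply Lemma 3.1 and (4.2). □

PROOF OF THEOREM 4.1. (a) Put $\delta=1/(12\rho)$. Local functions have bounded drift, because $r$ is bounded. By Lemma 4.2 and Theorem 2.4,

$$\mathbb EF_f(\tfrac14,\xi_{s+\delta})\le\mathbb EF_f(\tfrac12,\xi_s)\qquad\forall\,s\ge0.\tag{4.3}$$

Suppose that all empires of $\xi_s$ are finite almost surely. Fix a cell $x$. Let $f_R$ be the indicator that a path of black cells joins $x$ to a cell at graph distance $R$ from $x$.

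If $x$ lies in an infinite connected subset of a block of $\xi_{s+\delta}$, then $f_R=1$ whenever this block is black. In that case $F_{f_R}(\frac14,\xi_{s+\delta})\ge\frac14$. Thus (4.3) gives

$$\mathbb P(x\text{ lies in an infinite connected subset of a block of }\xi_{s+\delta})\le4\,\mathbb EF_{f_R}(\tfrac12,\xi_s).\tag{4.4}$$

By Lemma 3.3, the right-hand side tends to zero as $R\to\infty$. Hence all empires of $\xi_{s+\delta}$ are finite almost surely.

The step $\delta$ does not depend on $s$. By induction, all empires are finite at the times $k\delta$, $k\ge0$. Since the process coarsens, they are finite at all times.

(b) Consider a subsequence along which the times $T^n(x,y)$ converge in law. By Skorokhod's representation, we may assume almost sure convergence to $T(x,y)$. The inequality $T(x,z)\le\max(T(x,y),T(y,z))$ passes to the limit. So the relations $T(x,y)\le t$ define an invariant, right-continuous, coarsening process $(\xi_t)$ with values in $\Pi$.

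Two given cells are joined at rate at most $\rho$. Hence

$$\mathbb P(s<T^n(x,y)\le t)\le\rho(t-s),\qquad0\le s<t.$$

It follows that $\xi^n_t\to\xi_t$ in probability for every fixed $t\ge0$. In particular, the limit has the required initial law.

Conditionally on the initial state and the shift, Lemma 4.2 applies to $\xi^n$. Thus (4.3) holds for $\xi^n$. Since $F_f(p,\cdot)$ is local, it also holds for the limit.

Suppose that a connected component $C$ of a block of $\xi_t$ is finite. Pass to a subsequence along which $\xi^n_t\to\xi_t$ almost surely. For large $n$, the two partitions agree on $C$ and its neighbors. Then $C$ is an empire of $\xi^n_t$ for all large $n$, and therefore a whole block of $\xi_t$.

Thus every block of $\xi_t$ either is finite and connected or has only infinite components. The induction based on (4.4) now applies to the limit. It shows that, at all times, $\xi_t$ belongs to $E$ and has finite empires.

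It remains to check (2.1). Let $\eta$ depend only on a finite set $\Lambda$ of cells, and fix $t$. With probability tending to one, the empires of $\xi^n_t$ that meet $\Lambda$ coincide with those of $\xi_t$. Their diameters are therefore tight, so with probability tending to one they also lie in a single parallelogram.

Hence the drift of $\eta$ in the $n$th system at time $t$ converges in probability to $L\eta(\xi_t)$. All these drifts are bounded by $\rho|\Lambda|^2\sup|\eta|$. By bounded convergence, the martingale identities, tested against local functions at finitely many earlier times, pass to the limit. □

4.2. *Growing rates.* The next result requires no invariance of the process. It does not involve the values of $r$ on infinite empires.

THEOREM 4.3. *Let $g:[1,\infty)\to(0,\infty)$ be nondecreasing and satisfy* (1.3). *Suppose that*

$$r(A,B)\ge g(\ell(A,B))\qquad\text{for all finite }A\sim B.\tag{4.5}$$

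*Let $(\xi_t)$ be an empire process up to $\sigma$ whose empires are all finite for $t<\sigma$. Then*

$$\sigma\le C\,\Sigma(g)\qquad\text{almost surely},$$

*where $C$ depends only on the tiling.*

PROOF. We apply Corollary 2.2. Each test function will record whether a sparse set of sides still belongs to the frontier. The sets are binary hierarchical patterns of the kind used by Sznitman [12] and Ráth [11] for dependent percolation.

We measure distances between sides at their midpoints. Let $c_0$ be the maximal length of a side. Choose $c_1\ge1$ such that, for every $m\ge1$, any disc of radius $c_0m$ contains at most $(c_1m)^2$ midpoints. Put $c_2=\log(64c_1)$, $\gamma=g(1)$ and $\Sigma=\Sigma(g)$. Note that $\gamma\Sigma\ge1$.

*Step 1: scales.* For $k\ge1$, define

$$j_k=\min\{j\ge0:g(2^j)\ge2^k\gamma\},\qquad M_k=4^k2^{j_k}.$$

Then

$$g(M_k)\ge2^k\gamma,\qquad M_{k+1}\ge4M_k.\tag{4.6}$$

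Moreover,

$$\sum_{k\ge1}2^{-k}j_k=\sum_{j\ge0}\ \sum_{k\ge1:\,2^k\gamma>g(2^j)}2^{-k}\le2\gamma\Sigma.$$

Consequently,

$$\sum_{k\ge1}2^{-k}\log(c_1M_k)\le\log(16c_1)+\gamma\Sigma\log4\le c_2\gamma\Sigma.\tag{4.7}$$

*Step 2: test functions.* For $w\in\{0,1\}^n\setminus\{0\}$, let $k(w)$ be the smallest index with $w_k=1$. Let $w^-$ be obtained by replacing this coordinate by $0$. A *pattern of order $n$* is a map $S$ from $\{0,1\}^n$ to the set of sides, not necessarily injective, such that:

(i) $S(0)$ is within distance $c_0M_{n+1}$ of the origin;

(ii) $S(w)$ is within distance $c_0M_{k(w)}$ of $S(w^-)$, for every $w\ne0$.

There are $2^{n-k}$ words with $k(w)=k$. By (4.7), the number of patterns of order $n$ is at most

$$(c_1M_{n+1})^2\prod_{k=1}^n(c_1M_k)^{2\cdot2^{n-k}}\le e^{b_n},\qquad b_n:=4c_2\gamma\Sigma\,2^n.$$

Let $\eta_S(\xi)=0$ if all sides $S(w)$ are frontier sides of $\xi$, and $\eta_S(\xi)=1$ otherwise. This function is local and cannot decrease under a merger, so its drift is nonnegative. Thus the sets $\mathcal H_n=\{\eta_S:S\text{ of order }n\}$ satisfy the assumptions of Theorem 2.1.

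Suppose that $\xi$ has finite empires and $\eta_S(\xi)=0$. Then $L\eta_S(\xi)$ is the sum of the rates of the distinct borders that meet the image of $S$. Let $\ell(w)$ be the cardinality of the border containing $S(w)$. Let $N(w)$ be the number of words $w'$, including $w$, for which $S(w')$ lies in this border. By (4.5),

$$L\eta_S(\xi)\ge\sum_{w\in\{0,1\}^n}\frac{g(\ell(w))}{N(w)}.\tag{4.8}$$

*Step 3: averaging along a circuit.* Consider a simple closed curve that surrounds the origin and consists of the consecutive sides $e_i$, $i\in\mathbb Z/m\mathbb Z$, where

$$M_n\le m<M_{n+1}.\tag{4.9}$$

Let $u_0,u_1,\dots,u_n$ be independent auxiliary variables, with $u_0$ uniform on $\mathbb Z/m\mathbb Z$ and $u_k$ uniform on $\{1,\dots,M_k\}$ for $k\ge1$. Denote expectation with respect to them by $\mathbf E$. Define

$$i(w)=u_0+\sum_{k=1}^nw_ku_k\pmod m,\qquad S(w)=e_{i(w)}.$$

The curve lies within distance $c_0m$ of the origin, and consecutive sides are within distance $c_0$ of each other. So $S$ is a pattern of order $n$. Hence $\eta=\mathbf E\,\eta_S$ is a convex combination of members of $\mathcal H_n$, and it depends only on the curve.

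We claim that

$$L\eta(\xi)\ge\frac{\gamma\,2^n}{3}\tag{4.10}$$

for every state $\xi$ with finite empires in which the curve is a frontier circuit.

Fix $w$ and condition on $i(w)$. Since $u_0$ is uniform, this does not change the law of $(u_1,\dots,u_n)$. It determines the border containing $S(w)$, and its cardinality $\ell=\ell(w)$.

For $1\le k\le n$, there are $2^{k-1}$ words $w'$ whose last coordinate differing from $w$ is the $k$th. Take such a word and condition also on all $u_j$ with $1\le j\le n$, $j\ne k$. Then $i(w')$ is uniform on $M_k$ distinct residues, since $M_k\le m$. The sides $e_i$ are distinct. Therefore $S(w')$ lies in the given border with probability at most $\min(1,\ell/M_k)$.

Let $\kappa\ge0$ be the number of indices $k\ge1$ with $M_k\le\ell$. By (4.6), we have $g(\ell)\ge2^\kappa\gamma$, and $\ell/M_k\le4^{\kappa+1-k}$ for $k>\kappa$. It follows that

$$\mathbf E\big(N(w)\mid i(w)\big)\le1+\sum_{k=1}^\kappa2^{k-1}+\sum_{k>\kappa}2^{k-1}4^{\kappa+1-k}=3\cdot2^\kappa.$$

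Jensen's inequality gives

$$\mathbf E\Big(\frac{g(\ell(w))}{N(w)}\,\Big|\,i(w)\Big)\ge\frac{\gamma}{3}.$$

Summing over $w$ in (4.8) proves (4.10).

*Step 4: conclusion.* Put $\varepsilon=1/(12c_2\Sigma)$ and $T=4/\varepsilon=48c_2\Sigma$. The right-hand side of (4.10) equals $\varepsilon b_n$.

Suppose that $\sigma>T$. By Lemma 3.2, for infinitely many $n$ the state $\xi_T$ has a frontier circuit that surrounds the origin and satisfies (4.9). Since the process coarsens, this curve is a frontier circuit of $\xi_t$ for every $t\le T$. By (4.10), the outcome belongs to $\Omega_n(\varepsilon)$ for all these $n$. Corollary 2.2 gives $\sigma\le T$ almost surely. □

REMARK 4.4. The conclusion does not depend on a construction of the infinite system. Consider the finite systems started from the individual cells. On the event that one parallelogram contains a sufficiently large disc around the origin, the proof bounds by $2e^{-b_n}$ the probability of a frontier circuit at time $T$ that surrounds the origin and satisfies (4.9). This bound passes to every subsequential limit. By the Borel–Cantelli lemma and Lemma 3.2, every such limit has an infinite block at time $T$ almost surely.

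COROLLARY 4.5. *Let $\alpha\in\mathbb R$, and let $r(A,B)$ be one of*

$$\ell(A,B)^\alpha,\qquad(|A|\,|B|)^\alpha,\qquad(|A|+|B|)^\alpha.$$

*An invariant empire process that starts from the individual cells and has only finite empires at all times exists if and only if $\alpha\le0$. For $\alpha>0$, the empires cannot all remain finite beyond the time $C\Delta^\alpha/(1-2^{-\alpha})$.*

PROOF. For $\alpha\le0$ the rates are at most $1$, and Theorem 4.1 applies. For $\alpha>0$, use $\ell(A,B)\le\Delta\min(|A|,|B|)$ and apply Theorem 4.3 with $g(x)=(x/\Delta)^\alpha$. □

4.3. *Comments.* The proof of Theorem 4.1 can be read in terms of the percolation threshold of the random coloring. Lemma 4.2 says that this threshold falls at speed at most $3\rho$. By Lemma 3.3, it is at least $1/2$ as long as the empires are finite. An infinite empire would make it zero, so hegemony would require a jump. Trading one derivative for another in this way is familiar from the work of Aizenman and Grimmett [1]. Here Euler's formula supplies a constant that does not depend on the current state.

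Planarity alone is not sufficient. On the three-regular tree, adjacent empires share exactly one edge. The constant-rate process is then bond percolation, and infinite empires exist after time $\log2$. Lemmas 3.1 and 4.2 remain true on the tree, but the Burton–Keane count in Lemma 3.3 fails.

Under (1.2), a given side survives to time $t$ with probability $e^{-t}$, which suggests a contour argument. However, many sides of a contour may belong to one border and so share one clock. The denominators in (4.8) measure this loss. Theorem 4.3 shows that slow growth of the rate compensates for it. For example, $g(x)=(1+\log x)^\beta$ suffices for every $\beta>1$.

**5. Concluding remarks.** Drift estimates for bounded test functions decide the hegemony question for all bounded rates and for all rates satisfying (4.5). This includes the constant rate and the power laws of Corollary 4.5.

Unbounded rates that grow very slowly, such as $r=1+\log\ell$, are not covered. We do not know whether (1.3) is necessary for hegemony when $r=g(\ell)$. An answer seems to require bounds on the growth of the empires under (1.2), which the qualitative Lemma 3.3 does not provide. We also have not proved uniqueness in law for the infinite system. Theorem 4.1 does not need it, since it covers every invariant version of the process.

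The proof of Theorem 4.3 applies to the cubic lattice in any dimension $d\ge3$, by taking the circuits in a coordinate plane. Lemma 3.1 fails in these dimensions, and our argument leaves the constant-rate case open there.

## REFERENCES

[1] AIZENMAN, M. and GRIMMETT, G. (1991). Strict monotonicity for critical points in percolation and ferromagnetic models. *J. Statist. Phys.* **63** 817–835.

[2] ALDOUS, D. J. (1999). Deterministic and stochastic models for coalescence (aggregation and coagulation): A review of the mean-field theory for probabilists. *Bernoulli* **5** 3–48.

[3] ALDOUS, D. J., ONG, J. R. and ZHOU, W. (2010). Empires and percolation: Stochastic merging of adjacent regions. *J. Phys. A* **43** 025001.

[4] BERGER, N., PROCACCIA, E. B., SCHMID, D. and SHARON, D. (2026). Cluster-Cluster model in $\mathbb Z^d$. Preprint, arXiv:2608.05105.

[5] BURTON, R. M. and KEANE, M. (1989). Density and uniqueness in percolation. *Comm. Math. Phys.* **121** 501–505.

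[6] GLAZMAN, A., HAREL, M. and ZELESKO, N. (2025). Planar percolation and the loop $O(n)$ model. Preprint.

[7] GRIMMETT, G. (1999). *Percolation*, 2nd ed. Springer, Berlin.

[8] HÄGGSTRÖM, O. (2001). Coloring percolation clusters at random. *Stochastic Process. Appl.* **96** 213–242.

[9] KHAS'MINSKII, R. Z. (1959). On positive solutions of the equation $\mathfrak Au+Vu=0$. *Theory Probab. Appl.* **4** 309–318.

[10] PELED, R. (2020). On the site percolation threshold of circle packings and planar graphs. Preprint.

[11] RÁTH, B. (2015). A short proof of the phase transition for the vacant set of random interlacements. *Electron. Commun. Probab.* **20**.

[12] SZNITMAN, A.-S. (2012). Decoupling inequalities and interlacement percolation on $G\times\mathbb Z$. *Invent. Math.* **187** 645–706.

[13] WAGNER, W. (2005). Explosion phenomena in stochastic coagulation–fragmentation models. *Ann. Appl. Probab.* **15** 2081–2112.
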